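\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\op}{\mu^*_{\mathrm{op}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{A product tradeoff for disjointness in the multiparty number-on-the-forehead model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a randomized $k$-party number-on-the-forehead protocol for disjointness uses $C$ bits, of which at most $b\ge1$ are written by players other than the last. We show that
$Cb=\Omega\bigl(n/(4^kk^2)\bigr)$.
The best previous bound, Sherstov's $C=\Omega\bigl(\sqrt n/(2^kk)\bigr)$, is the case $b=C$. For fixed $k$, the new bound on $C$ exceeds $\sqrt n$ as soon as $b=o(\sqrt n)$, and it reaches the optimal $\Omega(n)$ when $b$ is constant. We also prove $Cb=\Omega(n/10^k)$ for quantum players who share an arbitrary entangled state. For fixed $k$, this is tight up to logarithmic factors along the whole tradeoff.
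\end{abstract}

\section{Introduction}

In the number-on-the-forehead model of Chandra, Furst, and Lipton \cite{CFL}, an input has $k$ parts $x_1,\ldots,x_k$, and player $i$ sees all of them but $x_i$. The players take turns writing on a common blackboard. Lower bounds in this model carry over to circuits \cite{HG} and to proof systems \cite{BPS}, but they are hard to obtain, since any two players together see everything.

A central test case is the disjointness problem $\DISJ_{k,n}$. Here each $x_i$ is a subset of $[n]$, and the players must accept exactly when $x_1\cap\cdots\cap x_k$ is empty. Lee and Shraibman \cite{LS} proved that randomized protocols need $\Omega(n^{1/(k+1)}/2^{2^k})$ bits, and Chattopadhyay and Ada \cite{CA} independently obtained a similar bound. After progress by Beame and Huynh \cite{BH} and Sherstov \cite{She16}, the record is Sherstov's $\Omega(\sqrt n/(2^kk))$ \cite{She14}.

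For fixed $k$, the known classical protocols use $\Theta(n)$ bits, and they can be run so that one player does nearly all of the talking. In the obvious protocol, player $k$ writes down $x_1\cap\cdots\cap x_{k-1}$ and another player answers with one bit. In Grolmusz's protocol \cite{Gro}, one player names a membership pattern missing from each block of $2^{k-1}-1$ elements. After that, each player need only report one integer. The existing lower bounds leave open whether a randomized protocol of this shape could manage with $\sqrt n$ bits.

We show that it cannot. For $1\le b\le C$, a \emph{$(C,b)$-protocol} is one in which every run uses at most $C$ bits in all, and at most $b$ bits from players $1,\ldots,k-1$ together. The number of rounds and the order of speaking are unrestricted. For quantum protocols we count qubits.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and suppose that a $(C,b)$-protocol computes $\DISJ_{k,n}$ with error at most $1/3$.
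\begin{enumerate}
\item If the protocol is randomized, with public coins, then
\[
Cb=\Omega\left(\frac{n}{4^kk^2}\right).
\]
\item If the protocol is quantum, with arbitrary prior entanglement, then
\[
Cb=\Omega\left(\frac{n}{10^k}\right).
\]
\end{enumerate}
The implied constants are absolute.
\end{theorem}

Every protocol of cost $C$ is a $(C,C)$-protocol, so the first item contains Sherstov's randomized bound for all $k$. By symmetry, any player can take the role of player $k$.

\subsection{Related work}

For deterministic protocols, Rao and Yehudayoff \cite{RY} proved a bound of $\Omega(n/4^k)$. They also simplified the proof of Sherstov's randomized bound.

Three-party protocols in which one player speaks once, at the start, were studied by Beame, Pitassi, Segerlind, and Wigderson \cite{BPSW}, who proved a bound of $\Omega(n^{1/3})$. Ben-Aroya, Regev, and de Wolf \cite{BRW} treated this model with a matrix hypercontractive inequality, and Klauck \cite{Kla} raised the bound to $\Omega(\sqrt n)$.

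Counting the bits of different players separately is familiar from the two-party setting \cite{MNSW}. For two quantum players, Yao and Zhou \cite{YZ} recently used information complexity to prove a tradeoff between the two directions of communication for disjointness. They also gave a protocol matching it up to logarithmic factors. Our contribution concerns $k\ge3$, where the views of the players overlap.

Norm-based multiparty lower bounds extend to quantum protocols without prior entanglement \cite{LSS}, and to certain special shared states \cite{BBLV}. We know of no earlier polynomial lower bound for disjointness with $k\ge3$ that allows an arbitrary shared state.

\subsection{Overview of techniques}

The outer argument is that of \cite{She14,RY}. We plant intersections at a rate proportional to $q\in[0,1]$ and consider the acceptance probability $F(q)$. If its finite differences of order $t$ are small, then $F$ is close to a polynomial of degree less than $t$. Markov's inequality then limits how quickly $F$ can fall. The usual estimate for these differences loses a factor $2^C$, one term for each transcript, and so requires $t=\Omega(C)$.

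Our aim is to make $t=O(b)$ suffice. We let $x_k$ be empty on all but a random $1/P$ fraction of the blocks of the input. Player $k$ cannot see which blocks these are. We remove her from the estimate by taking a $p$-th moment, with $p$ proportional to $P$. This reduces the loss to about $2^{b+C/p}$. High moments have been used to remove a sparse factor from a three-party cylinder intersection by Kelley, Lovett, and Meka \cite{KLM} and by Wang, Wu, and Yang \cite{WWY}.

The moment involves $p$ copies of $x_k$, and these may use the same blocks. A finite difference changes whole groups of blocks at once, and one shared block can spoil the discrepancy estimate for its group. The key step is to couple the copies so that two groups are either identical or disjoint. Most groups then belong to only one copy, and each of these gives full cancellation. Taking $p$ of order $C/b$ leads to $b^2\gtrsim n/P$, which is the tradeoff.

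\subsection{Consequences and limits}

Fix $k$. If all players but one send $O(n^{1/2-\epsilon})$ bits, where $0<\epsilon\le1/2$, then the remaining player must send $\Omega(n^{1/2+\epsilon})$ bits. In particular, the obvious protocol is optimal up to a constant among randomized protocols with $b=O(1)$. At the other end, setting $b=C$ shows that entangled quantum players need $\Omega(\sqrt{n/10^k})$ qubits. For fixed $k$ this matches the protocol of Aaronson and Ambainis \cite{AA}.

One would most like to prove $C=\Omega(n)$ for all randomized protocols with fixed $k$. We do not prove this. When $b$ is comparable to $C$, our randomized bound is no better than Sherstov's. Section~\ref{sec:upper} shows that quantum protocols attain the tradeoff up to logarithmic factors, so any further polynomial gain needs an argument that fails for them.

\section{Preliminaries and notation}

An input is a $0/1$ matrix $x$ with rows $x_1,\ldots,x_k$. We write $x_{-i}$ for $x$ without row $i$, and put $y=x_{-k}$ and $z=x_k$. A \emph{tensor} is a real function on inputs of a given width, and $\|Q\|_1$ is the sum of the absolute values of its entries. Probability distributions are tensors. The product $Q\otimes R$ is defined on matrices formed from two blocks placed side by side. For operators, $\|\cdot\|$ is the operator norm, and a \emph{contraction} has norm at most $1$.

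A protocol is a binary tree. Each internal node belongs to a player, and each leaf accepts or rejects. In an \emph{entangled protocol}, the players start with a unit vector $\psi\in\mathcal H_1\otimes\cdots\otimes\mathcal H_k$, of any finite dimension. At her nodes, player $i$ performs a two-outcome measurement on $\mathcal H_i$, depending on $x_{-i}$ and the node, and writes the outcome. A deterministic protocol is the case of one-dimensional spaces and deterministic outcomes. A public-coin protocol is a mixture of deterministic ones.

Teleportation replaces each qubit by two bits from the same sender, and announcing the answer costs one more bit. It is therefore enough to prove the quantum lower bound for entangled protocols. Let $\acc(x)$ denote the acceptance probability.

\begin{fact}\label{fact:protocol}
An entangled $(C,b)$-protocol has at most $2^C$ leaves, and reaches leaf $\tau$ with probability
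\[
\bigl\langle\psi,\;\bigl(B_{1,\tau}(x_{-1})\otimes\cdots\otimes B_{k-1,\tau}(x_{-(k-1)})\otimes A_\tau(y)\bigr)\psi\bigr\rangle .
\]
All the factors are positive semidefinite contractions, and $\sum_\tau A_\tau(y)\preceq2^bI$ for every $y$. For a deterministic protocol the factors lie in $\{0,1\}$.
\end{fact}

\begin{proof}
Give each player, at each node, the operator $K^*K$, where $K$ is the product of her measurement operators on the path to that node. This yields the formula. At a node of player $k$, her operators at the two children sum to her operator at the parent. At any other node, both equal her operator at the parent. A path has at most $b$ nodes of the second kind, so the inequality follows by induction from the leaves.
\end{proof}

We need two results from approximation theory. Write
\[
\Delta_h^tF(q)=\sum_{j=0}^t(-1)^{t-j}\binom tjF(q+jh).
\]

\begin{fact}[Whitney's theorem, with Sendov's constant \cite{Sen}]\label{fact:whitney}
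Let $F$ be continuous on $[0,1]$ and let $t\ge1$. Suppose that $|\Delta_h^tF(q)|\le\delta$ whenever $q,h\ge0$ and $q+th\le1$. Then some polynomial of degree less than $t$ is within $6\delta$ of $F$ on $[0,1]$.
\end{fact}

\begin{fact}[Markov's inequality]\label{fact:markov}
A polynomial $g$ of degree at most $t$ satisfies $\max_{[0,1]}|g'|\le2t^2\max_{[0,1]}|g|$.
\end{fact}

\section{The method}

\subsection{Cylinder norms and hard pairs}

A cylinder intersection is a function $\prod_{i=1}^kB_i(x_{-i})$ with $0/1$ valued factors. Following \cite{LS}, let
\[
\mu^*(Q)=\max\Bigl|\sum_xQ(x)\prod_{i=1}^kB_i(x_{-i})\Bigr|,
\]
with the maximum over cylinder intersections. For entangled protocols we use
\[
\op(Q)=\sup\Bigl\|\sum_xQ(x)\,B_1(x_{-1})\otimes\cdots\otimes B_k(x_{-k})\Bigr\|,
\]
where the factors range over contractions of any finite dimension. Clearly $\mu^*\le\op$. Neither norm increases if $Q$ is pushed forward by a map that acts on each row separately, or by a mixture of such maps.

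The next definition is Sherstov's notion of small repeated discrepancy \cite{She14}, stated for both norms.

\begin{definition}[Hard pair]
Let $\pi_0$ and $\pi_1$ be distributions on disjoint and on intersecting $k\times r$ matrices, respectively. They form a \emph{hard pair of width $r$ for $\mu^*$} if
\[
\mu^*\Biggl(\bigotimes_{j=1}^d\frac{\pi_0^{\otimes\ell_j}-\pi_1^{\otimes\ell_j}}2\Biggr)\le8^{-d}
\]
for all $d\ge1$ and all $\ell_1,\ldots,\ell_d\ge0$. Hard pairs for $\op$ are defined in the same way.
\end{definition}

It suffices to check the case $\ell_1=\cdots=\ell_d$, since surplus blocks can be deleted row by row.

The two members of a hard pair have the same marginal on the first $k-1$ rows. Otherwise, for large $\ell$, an event depending only on those rows would distinguish $\pi_0^{\otimes\ell}$ from $\pi_1^{\otimes\ell}$ almost perfectly. The norm for $d=1$ would then exceed $1/8$.

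\subsection{Employing moments}

The following lemma charges in full for the bits of the first $k-1$ players, but only at rate $1/p$ for those of player $k$.

\begin{lemma}\label{lem:moment}
Fix an entangled $(C,b)$-protocol. Let $(y,z)$ be a random input, jointly distributed with a sign $\sigma\in\{-1,1\}$. For each leaf $\tau$, put
\[
\Phi_\tau(y)=\Ex\Bigl[\sigma\bigotimes_{i<k}B_{i,\tau}(y_{-i},z)\Bigm|y\Bigr].
\]
Suppose that $p\ge2$ is even, $\gamma>0$, and $\|\Ex_y[\Phi_\tau(y)^p]\|\le\gamma^p$ for every $\tau$. Then
\[
\bigl|\Ex[\sigma\,\acc(y,z)]\bigr|\le2^{b+1+C/p}\gamma .
\]
\end{lemma}

\begin{proof}
For real $u$ and $\lambda>0$ we have $|u|\le\lambda+\lambda^{1-p}u^p$. Since $\Phi_\tau(y)$ is Hermitian and $0\preceq A_\tau(y)\preceq I$, it follows that
\[
\pm\,\Phi_\tau(y)\otimes A_\tau(y)\preceq\lambda\,I\otimes A_\tau(y)+\lambda^{1-p}\,\Phi_\tau(y)^p\otimes I .
\]
Evaluate this on $\psi$, average over $y$, and sum over the accepting leaves. Fact~\ref{fact:protocol} gives
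\[
\bigl|\Ex[\sigma\,\acc(y,z)]\bigr|\le\lambda2^b+\lambda^{1-p}2^C\gamma^p .
\]
With $\lambda=2^{C/p}\gamma$, the right side is $(2^b+1)\lambda$.
\end{proof}

\section{Techniques to construct hard pairs}

For randomized protocols we can quote Sherstov. He proves that the repeated discrepancy of $k$-party disjointness on $r$ elements is $O\bigl((k2^k/\sqrt r)^{1/2}\bigr)$. We use the following consequence.

\begin{theorem}[Sherstov \cite{She14}]\label{thm:sherstov}
For every $k\ge2$ there is a hard pair for $\mu^*$ of width $O(4^kk^2)$.
\end{theorem}

For entangled protocols we need an operator version, which we now prove. The distributions and the induction are modeled on Sherstov's, simplified at the expense of a larger width. That the Cauchy--Schwarz step of Babai, Nisan, and Szegedy \cite{BNS} survives entanglement was used for nonlocal games in \cite{BBBLL}.

\begin{theorem}\label{thm:pair}
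For every $k\ge2$ there is a hard pair for $\op$ of width $O(10^k)$.
\end{theorem}

\begin{proof}
For a $0/1$ vector $v$, let $e_1(v)=1$ if $v$ has an even number of zeros, and $e_1(v)=0$ otherwise. Put $e_0=1-e_1$. Let $m_k=5^km_0$, where $m_0$ is a large absolute constant.

For $\zeta\in\{0,1\}$, form a multiset of columns in $\{0,1\}^k$ as follows. The all-ones column $\one$ occurs $\zeta=e_\zeta(\one)$ times, and every other column $v$ occurs $m_k+e_\zeta(v)$ times. Let $\pi_{k,\zeta}$ be the law of a uniformly random ordering of this multiset. Its width is $m_k(2^k-1)+2^{k-1}=O(10^k)$, and its rows have exactly $\zeta$ common elements.

Put $Q_k=(\pi_{k,0}-\pi_{k,1})/2$. We will show that
\begin{equation}\label{eq:induction}
\op(Q_k^{\otimes d})\le\eta_k^d\quad\text{for all }d\ge1,
\end{equation}
where $\eta_1=0$ and $\eta_k^2=\eta_{k-1}^2+O(\sqrt{2^k/m_k})$. The increments form a geometric series, so $\eta_k\le1/8$ for all $k$ once $m_0$ is large.

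This will prove the theorem. Indeed, one sample of $\pi_{k,\zeta}$ can be turned into $\ell$ independent samples by copying it and permuting the columns of each copy independently. For fixed permutations, this map acts on each row separately.

For $k=1$ the only factor is constant and $Q_1^{\otimes d}$ sums to zero, so \eqref{eq:induction} holds. Let $k\ge2$ and $m=m_k$.

\medskip\noindent\emph{Doubling the last row.}
Sort the columns of a block into classes according to their first $k-1$ entries $v$. Let $a_v=m$ for $v\ne\one$, and $a_{\one}=0$. Class $v$ has $a_v+m+1$ columns, whatever $\zeta$ is. Given $y$ and $\zeta$, the last row marks a uniformly random set of $a_v+e_\zeta(v)$ columns in class $v$, independently for different $v$.

Take $d$ independent blocks, with uniform bits $\zeta_1,\ldots,\zeta_d$. Given contractions $B_i$, put
\[
\Phi(y)=\Ex\Bigl[(-1)^{\zeta_1+\cdots+\zeta_d}\bigotimes_{i<k}B_i(y_{-i},z)\Bigm|y\Bigr].
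\]
We must bound the norm of $\Ex_y[\Phi(y)\otimes B_k(y)]$. Applying this operator to a unit vector and using Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\bigl\|\Ex_y[\Phi(y)\otimes B_k(y)]\bigr\|^2
\le\bigl\|\Ex_y[\Phi(y)^*\Phi(y)]\bigr\|
=\Bigl\|\sum_{y,z,z'}D^{\otimes d}(y,z,z')\bigotimes_{i<k}B_i(y_{-i},z)^*B_i(y_{-i},z')\Bigr\| .
\end{equation}
Here $D$ is the following signed law on one block. Draw independent uniform bits $\zeta,\zeta'$ and the rows $y$. Given these, draw independent last rows $z$ and $z'$ according to $\zeta$ and $\zeta'$. Attach the sign $(-1)^{\zeta+\zeta'}$.

\medskip\noindent\emph{Finding two smaller instances.}
In one block, let $w_v$ count the columns of class $v$ marked by both $z$ and $z'$. Given $\zeta,\zeta'$ and $w=(w_v)$, the matrix $(y,z,z')$ is a uniformly random ordering of the following multiset.
\[
\begin{array}{c|l}
\text{column}&\text{multiplicity}\\\hline
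(v,1,1)&w_v\\
(v,1,0)&a_v-w_v+e_\zeta(v)\\
(v,0,1)&a_v-w_v+e_{\zeta'}(v)\\
(v,0,0)&m-a_v+w_v-1+e_{1-\zeta}(v)+e_{1-\zeta'}(v)
\end{array}
\]
Call $w$ \emph{good} if $w_{\one}=0$ and $2m/5+1\le w_v\le4m/5$ for all $v\ne\one$.

For good $w$, this matrix can be generated from independent samples $X\sim\pi_{k-1,\zeta}$ and $X'\sim\pi_{k-1,\zeta'}$. Let $\widetilde X$ and $\widetilde X'$ be these samples with the first row complemented, an operation that exchanges $e_0$ and $e_1$. Extend the columns of $X$ by $(1,0)$, those of $X'$ by $(0,1)$, and those of $\widetilde X$ and $\widetilde X'$ by $(0,0)$. Since $m_{k-1}=m/5$, the number of columns of each kind still missing from the table is nonnegative. It depends on $w$ but not on $\zeta,\zeta'$. Add these columns and apply a uniformly random permutation.

Once $w$ and the permutation are fixed, $z$ and $z'$ are constant, and row $i$ of $y$ depends only on row $i$ of $(X,X')$.

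\medskip\noindent\emph{The overlaps reveal little.}
Let $P_{\zeta\zeta'}$ be the law of $w$ given $\zeta,\zeta'$. Its coordinates are independent. For $v\ne\one$, the coordinate $w_v$ has the hypergeometric law
\[
H_{a,a'}(j)=\binom{a'}{j}\binom{2m+1-a'}{a-j}\bigg/\binom{2m+1}{a},\qquad a,a'\in\{m,m+1\}.
\]
Its mean is $m/2+O(1)$ and its variance is $O(m)$. By Chebyshev's inequality it leaves the good range with probability $O(1/m)$. Inside that range,
\[
\frac{H_{m+1,a'}(j)}{H_{m,a'}(j)}=\frac{m+1-a'+j}{m+1-j}=1+O\left(\frac{|j-m/2|+1}{m}\right).
\]
Also $H_{a,a'}=H_{a',a}$. Hence any two of these four laws have squared Hellinger distance $O(1/m)$. The same is true for $w_{\one}$, which is nonzero with probability at most $1/(m+1)$.

Squared Hellinger distance is subadditive over independent coordinates. Thus the four laws $P_{\zeta\zeta'}$ are within total variation distance $O(\sqrt{2^k/m})$ of each other, and each gives mass $O(2^k/m)$ to the $w$ that are not good. Let $P_*(w)=\min_{\zeta,\zeta'}P_{\zeta\zeta'}(w)$ for good $w$, and $P_*(w)=0$ otherwise. The total mass of $P_*$ is $1-\epsilon$, where $\epsilon=O(\sqrt{2^k/m})$.

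\medskip\noindent\emph{Closing the induction.}
Write $D=R+R'$, where $R$ is obtained from $D$ by replacing each $P_{\zeta\zeta'}$ with $P_*$. Then $\|R'\|_1\le\epsilon$. Expand $D^{\otimes d}$ in \eqref{eq:cs}, and consider a term with $j$ factors $R$. Fix the contents of the other $d-j$ blocks, and fix $w$ and the permutation in each of these $j$ blocks. What remains has norm at most $\op(Q_{k-1}^{\otimes2j})\le\eta_{k-1}^{2j}$, interpreted as $1$ if $j=0$. So \eqref{eq:cs} is at most
\[
\sum_{j=0}^d\binom dj\eta_{k-1}^{2j}\epsilon^{d-j}=(\eta_{k-1}^2+\epsilon)^d .
\]
This proves \eqref{eq:induction}.
\end{proof}

\section{Finite differences for inputs with idle blocks}

Let $(\pi_0,\pi_1)$ be a hard pair of width $r$, and let $\rho$ be its common marginal on the first $k-1$ rows. An \emph{idle} block has these rows drawn from $\rho$ and its last row zero. Call its law $\pi_\bot$. Player $k$ cannot tell $\pi_\bot$, $\pi_0$ and $\pi_1$ apart. For positive integers $N,P$ and $q\in[0,1]$, define
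\[
\nu_q=\left(\Bigl(1-\frac1P\Bigr)\pi_\bot+\frac{1-q}{P}\,\pi_0+\frac qP\,\pi_1\right)^{\otimes N}.
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:differences}
Let $p\ge2$ be even and $P=64p$. Take either a deterministic $(C,b)$-protocol and a hard pair for $\mu^*$, or an entangled $(C,b)$-protocol and a hard pair for $\op$. Let $F(q)=\Ex_{x\sim\nu_q}\acc(x)$. Then for all $t\ge1$ and all $q,h\ge0$ with $q+th\le1$,
\[
|\Delta_h^tF(q)|\le2^{\,b+1+C/p-t}.
\]
\end{lemma}

\begin{proof}
We first express the finite difference as a signed experiment. Give each block, independently, a \emph{slot} and a \emph{color}. The slot is uniform in $[P]$. The color is independent of the slot. It equals each of $1,\ldots,t$ with probability $h$, \emph{black} with probability $q$, and \emph{white} otherwise. The blocks with color $\ell\in[t]$ and slot $s$ form the \emph{cell} $(\ell,s)$.

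Draw $y\sim\rho^{\otimes N}$. Choose $s_1,\ldots,s_t\in[P]$ and $\zeta_1,\ldots,\zeta_t\in\{0,1\}$ uniformly and independently, and let $\sigma=(-1)^{\zeta_1+\cdots+\zeta_t}$. Given $y$, complete the blocks independently with last rows, so that
\begin{itemize}
\item blocks in cell $(\ell,s_\ell)$ have law $\pi_{\zeta_\ell}$;
\item black blocks in slot $1$ have law $\pi_1$, and white blocks in slot $1$ have law $\pi_0$;
\item all other blocks are idle.
\end{itemize}
This is possible because the three laws share the marginal $\rho$. Fix $s_1,\ldots,s_t$ and $\zeta_1,\ldots,\zeta_t$, and suppose that $j$ of the bits are $1$. Averaged over slots and colors, the input then has law $\nu_{q+jh}$. Therefore
\begin{equation}\label{eq:difference}
|\Delta_h^tF(q)|=2^t\,\bigl|\Ex[\sigma\,\acc(y,z)]\bigr| .
\end{equation}

From now on, fix the slots and colors of all blocks. We will apply Lemma~\ref{lem:moment} to the remaining randomness. Fix a leaf $\tau$. Given $y$, run the rest of the experiment $p$ times independently, with outcomes $(s^u,\zeta^u,\sigma^u,z^u)$ for $u\in[p]$. Then
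\begin{equation}\label{eq:copies}
\Ex_y[\Phi_\tau(y)^p]=\Ex\Bigl[\sigma^1\cdots\sigma^p\,\bigotimes_{i<k}B_{i,\tau}(y_{-i},z^1)\cdots B_{i,\tau}(y_{-i},z^p)\Bigr].
\end{equation}

Condition on $s^1,\ldots,s^p$. Call a cell \emph{private} if exactly one of the $p$ runs selects it, and let $L$ be the number of private cells. Condition also on $y,z^1,\ldots,z^p$ outside the private cells, and on every bit $\zeta^u_\ell$ whose cell $(\ell,s^u_\ell)$ is not private.

The private cells remain independent. In each of them, all runs but one have last row zero. If such a cell has $a$ blocks, the signed law of $y$ and the one remaining last row on that cell is $(\pi_0^{\otimes a}-\pi_1^{\otimes a})/2$. Regard these last rows together as row $k$ of a single matrix. The $i$-th tensor factor in \eqref{eq:copies} is a contraction that does not depend on row $i$ of this matrix. For a deterministic protocol it is $0/1$ valued. By the definition of a hard pair, the conditional expectation has norm at most $8^{-L}$. Hence
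\[
\bigl\|\Ex_y[\Phi_\tau(y)^p]\bigr\|\le\Ex\,8^{-L}.
\]

It remains to count private cells. For a color $\ell\in[t]$, let $R_\ell$ be the number of $u$ for which $s^u_\ell$ already occurs among $s^1_\ell,\ldots,s^{u-1}_\ell$. At least $p-2R_\ell$ cells of this color are private. Each choice is a repeat with conditional probability at most $p/P=1/64$, so
\[
\Ex\,64^{R_\ell}\le(1+64p/P)^p=2^p .
\]
Different colors are independent, and thus $\Ex\,8^{-L}\le(8^{-p}2^p)^t=(4^{-t})^p$.

Lemma~\ref{lem:moment} now applies with $\gamma=4^{-t}$, for every assignment of slots and colors. Averaging over assignments and using \eqref{eq:difference} finishes the proof.
\end{proof}

\section{Applications}

\subsection{The tradeoff for disjointness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the hard pair of Theorem~\ref{thm:sherstov} in the randomized case, and that of Theorem~\ref{thm:pair} in the entangled case. Let $r$ be its width and $N=\lfloor n/r\rfloor$. Fill the $n-Nr$ unused columns with zeros. Set
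\[
p=2\lceil C/b\rceil,\qquad P=64p\le256\,C/b,\qquad t=2b+10\le12b .
\]
We claim that $N\le13Pt^2$. This gives $n<r(N+1)=O(rCb)$, which is the theorem. In proving the claim we may assume $N\ge3P$.

Let $F(q)$ be the acceptance probability under $\nu_q$. By Lemma~\ref{lem:differences}, averaged over the public coins if there are any, all differences of $F$ of order $t$ are at most $2^{-9}$ in absolute value. By Fact~\ref{fact:whitney}, a polynomial $g$ of degree less than $t$ is within $0.012$ of $F$ on $[0,1]$. In particular $|g-1/2|\le0.512$ there, and Fact~\ref{fact:markov} gives $|g'|\le1.024\,t^2$.

Every input in the support of $\nu_0$ is disjoint, so $F(0)\ge2/3$. For $q_1=3P/N$, an input from $\nu_{q_1}$ is disjoint with probability $(1-3/N)^N\le e^{-3}$. Thus $F(q_1)\le1/3+e^{-3}<0.384$. It follows that
\[
\frac14\le g(0)-g(q_1)\le1.024\,t^2\cdot\frac{3P}{N},
\]
and the claim is proved.
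\end{proof}

\subsection{Tightness for quantum protocols}\label{sec:upper}

Player $k$ knows $u=x_1\cap\cdots\cap x_{k-1}$ and player $1$ knows $x_k$, so these two can run any two-party protocol. As noted above, asymmetric two-party quantum protocols for disjointness are due to Yao and Zhou \cite{YZ}. For completeness, and with no claim of novelty, we describe one based on interaction-free measurement \cite{KWHZK}.

\begin{proposition}
For $n\ge2$ and every integer $1\le T\le\sqrt n$, there is a bounded-error quantum $(C,b)$-protocol for $\DISJ_{k,n}$ with $b=O(T\log^2n)$ and $C=O((n/T)\log^3n)$.
\end{proposition}

\begin{proof}
Suppose first that $|u\cap x_k|\le1$. Start with $n$ qubits in state $|0\rangle$, and repeat the following $T$ times. Player $k$ rotates every qubit indexed by $u$ through the angle $\pi/(2T)$ and sends the register to player $1$. She resets every qubit outside $x_k$ to $|0\rangle$ and sends the register back. The state is always a product state. At the end, the qubit of the common element, if there is one, is $|1\rangle$, and all others are $|0\rangle$.

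The return messages are supported on strings of weight at most $1$, so each fits into $O(\log n)$ qubits. By a Chernoff bound, a forward message has weight at most $W=O(n/T^2+\log n)$, except with probability $(100n)^{-2}$. Strings of this weight fit into $O(W\log n)$ qubits. Each sender measures whether her weight bound holds, abandons the run if it does not, and otherwise compresses the register. The total disturbance is at most $1/100$ in trace distance. Finally the players measure the register and check the element found, if any, with $O(\log n)$ bits.

For general inputs, run this procedure a constant number of times on a public random subset of $[n]$ of each density $2^{-j}$, where $0\le j\le\lceil\log_2n\rceil$. If the sets intersect, one of these densities isolates a common element with constant probability. The players reject only after verifying such an element.
\end{proof}

\end{document}
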